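\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Zag}{\mathscr{L}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Symmetric square $L$-functions of almost every weight]{On the second moment of symmetric square $L$-functions of almost every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan conjectured an asymptotic formula for the second moment of central values of symmetric square $L$-functions over the Hecke eigenforms of one large weight. It has been known only after averaging over the weight. We prove it, with all lower order terms and a power saving, for all weights up to $K$ with $O(K^{3/4})$ exceptions. We also show that for almost every weight at least $11.9\%$ of the central values, counted harmonically, are non-zero.
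\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric square $L$-functions of the level one Hecke eigenforms of a given weight form a small family: its size is only the square root of the conductor. Its first moment is well understood. See \cite{BF} and the references there.

Much less is known about the second moment. Khan \cite[Conjecture~1.2]{K} predicted that it grows like the cube of the logarithm of the weight. He also raised the related problem of showing that a positive proportion of the central values of a given weight are non-zero. To our knowledge, all asymptotic formulas for the second moment obtained so far involve an additional sum over the weight.

Here we solve both problems for all weights outside a thin exceptional set. The case of every weight remains open.

Starting from the exact formula of Balkanova and Frolenkov \cite{BF}, we reduce the variance of the second moment to the mean square of a Dirichlet polynomial. The large sieve just fails to give a useful bound for it. We identify this mean square with the Eisenstein part of the norm of a product of two automorphic functions of half-integral weight. We then show that this part is small, using one Hecke operator that is large on all the relevant Eisenstein series at once.

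\section{Main results}

Let $H_{2k}$ be the set of normalized Hecke cusp forms of weight $2k$ and level one, with eigenvalues $\lambda_f(n)$. We always write $u:=2k-1$. The function
\begin{equation*}
L(\sym^2f,s)=\zeta(2s)\sum_{n\geq1}\lambda_f(n^2)n^{-s}
\end{equation*}
becomes entire and invariant under $s\mapsto 1-s$ after multiplication by
\begin{equation*}
L_\infty(s):=(2\pi^{3/2})^{-s}\,\Gamma\Bigl(\frac{s+1}{2}\Bigr)\Gamma(s+u),
\end{equation*}
see \cite{S}. We study the twisted moments
\begin{equation*}
M_j(r,k):=\sum_{f\in H_{2k}}^h\lambda_f(r^2)L(\sym^2f,1/2)^j,
\end{equation*}
in which $f$ carries the harmonic weight $\omega_f=2\pi^2/(uL(\sym^2f,1))$.

To describe the main term, put
\begin{gather*}
\kappa(s):=\zeta(1+2s)(2\pi^{3/2})^{-s}\,\Gamma(3/4+s/2)/\Gamma(3/4),\\
A_r(s_1,s_2):=\prod_{p^\nu\|r}\Biggl(\sum_{\substack{i+j=\nu\\ i,j\geq0}}p^{-is_1-js_2}+\frac1{\sqrt p}\sum_{\substack{i+j=\nu+1\\ i,j\geq1}}p^{-is_1-js_2}\Biggr),\\
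F_r(s_1,s_2):=r^{-1/2}\kappa(s_1)\kappa(s_2)\zeta(1+s_1+s_2)A_r(s_1,s_2)u^{s_1+s_2}.
\end{gather*}
The only pole of $\kappa$ is a simple one at $0$, and $A_r$ is symmetric. Hence all poles cancel in
\begin{equation*}
\mathcal F_r(s_1,s_2):=\sum_{\pm,\pm}F_r(\pm s_1,\pm s_2).
\end{equation*}
The recipe of \cite{CFKRS} predicts that $M_2(r,k)$ is close to $\mathcal M(r,k):=\mathcal F_r(0,0)$.

\begin{thm}\label{thm:main}
For any $\epsilon>0$ and any integer $1\leq r\leq K^{1/10}$ one has
\begin{equation}\label{eq:main}
\sum_{K\leq k\leq 2K}\bigl|M_2(r,k)-\mathcal M(r,k)\bigr|^2\ll_\epsilon r^2K^{71/96+\epsilon}.
\end{equation}
\end{thm}

With the large sieve in place of our main estimate, the exponent $71/96$ would be $1$. Under Selberg's eigenvalue conjecture our proof gives $2/3$.

Several ingredients of the proof are borrowed. The combination of the exact formula with an approximate functional equation is used in \cite{BF2}. Nelson \cite{N} treats symmetric square moments in the level aspect through periods of half-integral weight. We estimate an amplified period by rearranging a fourfold product and applying mixing, as Venkatesh \cite{V2} and Michel and Venkatesh \cite{MV} do. Sums of $\lambda(n^2)$ detect the pole of the symmetric square in \cite{V1}. What is new here is the use of that pole as an amplifier for the whole continuous spectrum.

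Taking $r=1$ and applying Chebyshev's inequality, we obtain Khan's conjecture for almost all weights.

\begin{cor}\label{cor:asymp}
There is a cubic polynomial $P_3$ with leading coefficient $1/3$ such that, for $0<\eta<25/192$,
\begin{equation*}
\biggl|\sum_{f\in H_{2k}}^hL(\sym^2f,1/2)^2-P_3(\log(2k-1))\biggr|\leq k^{-\eta}
\end{equation*}
for all $k\leq K$ with $O(K^{71/96+2\eta+\epsilon})$ exceptions. For $\eta=1/200$ there are $O(K^{3/4})$ exceptions.
\end{cor}

Corollary \ref{cor:asymp} should be compared with the following results on averages:
\begin{itemize}
\item asymptotic formulas for smooth sums over all $k\asymp K$, due to Khan \cite{K} and, for longer twists, to Balkanova and Frolenkov \cite{BF2};
\item an upper bound of Lindel\"of strength on intervals of length $K^{1/3+\epsilon}$, due to Lam \cite{Lam};
\item the analogous bound for Maass forms on intervals of length $T^{1/5+\epsilon}$, due to Khan and Young \cite{KY}.
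\end{itemize}

\begin{cor}\label{cor:nonvan}
Let $0<a<25/576$ and $\epsilon>0$. For all $k\leq K$ with $O(K^{71/96+6a+\epsilon})$ exceptions one has
\begin{equation}\label{eq:nonvan}
\sum_{\substack{f\in H_{2k}\\ L(\sym^2f,1/2)\neq0}}^h1\geq 1-\frac1{(1+a)^3}-\epsilon .
\end{equation}
In particular, for almost all $k$ this harmonic proportion exceeds $0.119$, and $L(\sym^2f,1/2)\neq0$ for $\gg k$ forms $f\in H_{2k}$.
\end{cor}

On average over $k$, inequality \eqref{eq:nonvan} is known for $a<1/2$ by \cite{K} and for $a<5/8$ by \cite{BF2}. Those proportions are larger, but they do not give any fixed positive proportion for a set of weights of density one.

\section{Notations and tools}

Throughout, $K$ is large, $K\leq k\leq2K$, and $\epsilon>0$ is small and fixed. We write $A\lle B$ for $A\ll K^{O(\epsilon)}B$, and call a quantity negligible if it is $O(K^{-C})$ for an arbitrarily large $C$. Let $e(x)=\exp(2\pi ix)$.

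Zagier's series \cite{Z} is
\begin{equation*}
\Zag_n(z)=\zeta(2z)\sum_{c\geq1}\frac{\nu_c(n)}{c^z},\qquad \nu_c(n):=\sum_{h|c}\mu(h)\rho_{c/h}(n),
\end{equation*}
where $\rho_c(n)$ counts the $x\Mod{2c}$ with $x^2\equiv n\Mod{4c}$. It vanishes for $n\equiv2,3\Mod4$ and is entire for $n<0$. If $n=D_0m^2$ with $D_0$ a fundamental discriminant, then by \cite[Section~4]{BF}
\begin{equation}\label{eq:zagdir}
\Zag_n(z)\ll m^\epsilon|L(z,\chi_{D_0})|,\qquad \Re z=1/2.
\end{equation}

\begin{lem}[{\cite[Section~5]{BF}}]\label{lem:exact}
For $\Re z=1/2$, $z\neq1/2$, and $l\geq1$ one has
\begin{multline*}
\sum_{f\in H_{2k}}^h\lambda_f(l^2)L(\sym^2f,z)=\frac{\zeta(2z)}{l^z}+\frac{L_\infty(1-z)}{L_\infty(z)}\frac{\zeta(2-2z)}{l^{1-z}}\\
+\frac{(4\pi)^z}{2l^{1-z}}\sum_{\substack{n\in\Z\\|n|\neq2l}}\Zag_{n^2-4l^2}(z)\,I\Bigl(z,\frac n{2l}\Bigr),
\end{multline*}
where $I(z,x):=(-1)^k\int_0^\infty J_u(y)\cos(xy)y^{-z}dy$.
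\end{lem}

In \cite{BF} the function $I$ appears in hypergeometric form, which is the Weber--Schafheitlin evaluation of this integral. We have also applied the functional equation of $\zeta$ to the second term.

\begin{lem}[Heath-Brown \cite{HB}]\label{lem:hb}
Summing over fundamental discriminants, one has
\begin{equation*}
\sum_{|D_0|\leq x}|L(1/2+i\tau,\chi_{D_0})|^2\ll(x(1+|\tau|))^{1+\epsilon}.
\end{equation*}
\end{lem}

The next estimate follows by writing $L(s,\chi)$ in terms of Hurwitz zeta functions.

\begin{lem}[{Ford \cite[Theorem~1]{F}}]\label{lem:ford}
For fixed $0<\eta\leq1/2$, any character $\chi\Mod q$ and $|t|\geq3$ one has $L(1-\eta+it,\chi)\ll q^\eta|t|^{4.45\eta^{3/2}}\log|t|$.
\end{lem}

We turn to automorphic functions. Let
\begin{equation*}
\nn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad \bar\nn(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix}.
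\end{equation*}
Inner products and norms on $\Gamma_0(Q)\backslash\SL_2(\R)$ refer to the invariant \emph{probability} measure, so they do not depend on the level in which a function is viewed. The letter $\mathcal D$ denotes a fixed left-invariant differential operator. Let $\mathcal S$ be the $L^2$-Sobolev norm of a sufficiently large fixed order. For an integer $m\geq1$ put $\Psi^{[m]}(g):=\Psi(\ba(m^2)g)$.

For $(n,Q)=1$ let $T(n)$ be the Hecke operator, normalized to have eigenvalues $\lambda(n)$. It is self-adjoint. Splitting $T(m^2)$ into double cosets gives
\begin{equation}\label{eq:cosets}
\langle T(m^2)\Psi,\Psi\rangle=\frac1m\sum_{h|m}h^2\prod_{p|h}\Bigl(1+\frac1p\Bigr)\langle\Psi^{[h]},\Psi\rangle .
\end{equation}

The bound $7/64$ of Kim and Sarnak \cite{KS} has the following standard consequences, see \cite[Section~2.5]{MV} and \cite[Section~9]{V2}.

\begin{lem}\label{lem:mixing}
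Let $\Psi_1,\Psi_2$ be smooth functions on $\Gamma_0(Q)\backslash\SL_2(\R)$. Uniformly in $Q$, for $R\geq1$ and $(m,Q)=1$,
\begin{align}
\langle\Psi_1,\Psi_2(\cdot\,\ba(R))\rangle&\ll|\langle\Psi_1,1\rangle\langle\Psi_2,1\rangle|+R^{-25/64+\epsilon}\mathcal S(\Psi_1)\mathcal S(\Psi_2),\label{eq:mixinf}\\
\langle\Psi_1^{[m]},\Psi_2\rangle&\ll|\langle\Psi_1,1\rangle\langle\Psi_2,1\rangle|+m^{-25/32+\epsilon}\|\Psi_1\|_2\|\Psi_2\|_2.\label{eq:mixfin}
\end{align}
\end{lem}

For a primitive character $\chi$ of conductor $q_\chi$ let
\begin{equation*}
\tau_{\chi,t}(d):=\sum_{ab=d}\chi(a)\bar\chi(b)(a/b)^{it}.
\end{equation*}
For $U\geq10$ let $\mathcal I:=\{t:U/10\leq|t|\leq10U\}$. We need the Plancherel formula for the continuous spectrum, with the archimedean vector prescribed in the Kirillov model. See \cite[Section~2]{BH} or \cite[Section~2.2]{MV}.

\begin{lem}\label{lem:packet}
Let $B|Q$, and let $w$ be a smooth function supported in $[1/2,2]$. For each primitive $\chi$ with $q_\chi^2B|Q$ let $c_\chi\in L^2(\mathcal I)$. The corresponding integral of Eisenstein series is a smooth function $\mathcal E$ on $\Gamma_0(Q)\backslash\SL_2(\R)$ such that, apart from the constant term,
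\begin{equation*}
\mathcal E(\nn(x)\ba(y))=\sqrt{By}\sum_\chi\int_{\mathcal I}c_\chi(t)\sum_{d\geq1}\tau_{\chi,t}(d)w(Bdy)e(-Bdx)\,dt,
\end{equation*}
and
\begin{equation*}
\|\mathcal E\|_2^2\ll(QU)^\epsilon\|w\|_2^2\sum_\chi\|c_\chi\|_2^2 .
\end{equation*}
The operator $T(n)$ multiplies $c_\chi(t)$ by $\tau_{\chi,t}(n)$. If $w^{(j)}\ll_jU^j$ for all $j\geq 0$, then for $\mathcal D$ of order $j$
\begin{equation*}
\|\mathcal D\mathcal E\|_2^2\ll(QU)^\epsilon U^{4j}\sum_\chi\|c_\chi\|_2^2 .
\end{equation*}
\end{lem}

The last bound holds because the Lie algebra acts in the Kirillov model by multiples of $y$, $y\partial_y$ and $y\partial_y^2+(1/4+t^2)/y$.

Let $\Mp$ be the double cover of $\SL_2(\R)$. Its elements are pairs $(g,j)$, where $j$ is holomorphic on the upper half-plane and $j(z)^2=cz+d$ for the bottom row $(c,d)$ of $g$. We lift $\nn,\ba,\bar\nn$ as one-parameter subgroups. With $\Theta(z)=\sum_{n\in\Z}e(n^2z)$, we identify $\gamma\in\Gamma_1(4)$ with $(\gamma,\Theta(\gamma z)/\Theta(z))$.

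A function $F$ on the upper half-plane lifts to $\widetilde F(g,j):=F(gi)/j(i)$. The centre of $\Mp$ acts on all such lifts by the same character $\omega$. For $4|Q$ let $\mathcal G(Q)$ be the space of smooth functions on $(\Gamma_0(Q)\cap\Gamma_1(4))\backslash\Mp$ with central character $\omega$. If $\phi,\phi'\in\mathcal G(Q)$, then $\phi\overline{\phi'}$ is a function on $\Gamma_0(Q)\backslash\SL_2(\R)$ and $\phi^{[m]}\in\mathcal G(Qm^2)$.

The orthogonal complement of the cusp forms is the sum of a continuous and a residual part \cite{MW}. The residual part comes from the pole of the Eisenstein series at $s=3/4$. It consists of even Weil representations \cite{GPS}, and its constant terms at all cusps are homogeneous of type $y^{1/4}$.

\begin{lem}\label{lem:meta}
Let $\phi\in\mathcal G(Q)$ be square-integrable and orthogonal to the cusp forms, and let $(m,Q)=1$. Then $\langle\phi^{[m]},\phi\rangle\ll m^{-1/2+\epsilon}\|\phi\|_2^2$. If $\phi$ is also orthogonal to the residual spectrum, then $\langle\phi^{[m]},\phi\rangle\ll m^{-1+\epsilon}\|\phi\|_2^2$.
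\end{lem}
\begin{proof}
Adelically, this inner product is a matrix coefficient of vectors that are spherical at each $p^\nu\|m$, evaluated there at $\operatorname{diag}(p^{-\nu},p^{\nu})$ up to units. The continuous spectrum consists of unitary principal series. For these the local coefficient is bounded by the Harish-Chandra function, hence by $(2\nu+1)p^{-\nu}$. For a Weil representation the Schr\"odinger model shows that it has modulus $p^{-\nu/2}$.
\end{proof}

Finally, we shall use that a planar lattice of covolume $V$ has $O(1+R^2/V)$ primitive vectors of length at most $R$.

\section{Some properties of $\beta_X(d)$}

Define
\begin{equation}\label{eq:G}
G(s):=2(1-4s^2)e^{s^2}\frac{(1-2^{-s})^2}{s},\qquad W(y):=\frac1{2\pi i}\int_{(1)}\kappa(s)G(s)y^{-s}ds.
\end{equation}
The function $\kappa G$ is entire and vanishes at $1/2$. Therefore $W$ and its derivatives decay rapidly at both $0$ and $\infty$, and
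\begin{equation}\label{eq:moment}
\int_0^\infty W(y)y^{-1/2}dy=0.
\end{equation}
For $X\geq1$ and $d\geq1$ we consider the following smooth piece of $\Zag_{-d}(1/2)$:
\begin{align}
\beta_X(d)&:=\sum_{c\geq1}\frac{\nu_c(-d)}{\sqrt c}W\Bigl(\frac{Xc}{2\pi\sqrt d}\Bigr)\notag\\
&=\frac1{2\pi i}\int_{(0)}\frac{\kappa(s)G(s)}{\zeta(1+2s)}\Zag_{-d}(1/2+s)\Bigl(\frac{2\pi\sqrt d}X\Bigr)^sds.\label{eq:beta}
\end{align}
Uniformly in $X$,
\begin{equation*}
\beta_X(d)\ll\beta^*(d):=\int_\R|\Zag_{-d}(1/2+i\tau)|e^{-\tau^2/2}d\tau .
\end{equation*}

\begin{lem}\label{lem:betamean}
For integers $h\geq1$ one has $\sum_{d\leq x}\beta^*(h^2d)^2\ll x(hx)^\epsilon$.
\end{lem}
\begin{proof}
The field $\Q(\sqrt{-d})$ has a given discriminant $D_0$ for at most $(4x/|D_0|)^{1/2}$ values $d\leq x$. Now apply \eqref{eq:zagdir} and Lemma \ref{lem:hb}.
\end{proof}

Fix $w_0\in C_c^\infty(0,\infty)$ with $w_0=1$ on $[1/2,2]$.

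\begin{lem}\label{lem:phi1}
For each $X\geq1$ there is $\phi_1\in\mathcal G(4)$, orthogonal to the cuspidal and the residual spectrum, such that
\begin{gather}
\phi_1(\nn(x)\ba(y))=\sqrt y\sum_{d\geq1}\beta_X(d)w_0(dy)e(-dx),\label{eq:phi1four}\\
\|\mathcal D\phi_1\|_\infty\ll X,\qquad \|\mathcal D\phi_1\|_1\ll X^{-1}.\label{eq:phi1norm}
\end{gather}
\end{lem}
\begin{proof}
For $\alpha\in\Q$ let $\mathfrak c(\alpha)$ be the mean value of $e(\alpha n^2)$ over $n\in\Z$. Put
\begin{equation*}
\Theta_\alpha(z):=\mathfrak c(\alpha)(-2i(z-\alpha))^{-1/2},\qquad\Theta_\infty:=1.
\end{equation*}
By Poisson summation $\Theta_\alpha$ is the constant term of $\Theta$ at the cusp $\alpha$. Hence $\widetilde\Theta_{\gamma\alpha}(\gamma g)=\widetilde\Theta_\alpha(g)$ for $\gamma\in\Gamma_1(4)$.

Let $\mathcal V$ be the set of row vectors $v=(4c,-a)$ with $(a,c)=1$, taken up to sign, and let $\alpha(v)=a/(4c)$. These are the primitive vectors of $4\Z\times\Z$. The group $\Gamma_1(4)$ permutes them, and $\alpha(v\gamma)=\gamma^{-1}\alpha(v)$. Writing $\xi=v_2/v_1$, define
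\begin{equation*}
\psi(v_1,v_2):=\frac{(2-2i\xi)^{1/2}}{|v_1|^{1/2}}\int_0^\infty W\Bigl(\frac{|v_1|}{8\pi\sqrt\eta}\Bigr)w_0(\eta)e(-\eta\xi)\,d\eta .
\end{equation*}
This is an even Schwartz function on $\R^2$ that vanishes to infinite order on the line $v_1=0$. Thus
\begin{equation*}
\phi_1(g):=X^{1/2}\sum_{v\in\mathcal V}\widetilde\Theta_{\alpha(v)}(g)\,\psi(Xvg)
\end{equation*}
belongs to $\mathcal G(4)$.

Let $g=\nn(x)\ba(y)$. The term $c=0$ vanishes. For $c\geq1$ the vector $vg$ has first coordinate $4c\sqrt y$ and slope $\xi=(x-\alpha)/y$, while
\begin{equation*}
\widetilde\Theta_\alpha(g)=y^{-1/4}\mathfrak c(\alpha)(2-2i\xi)^{-1/2}.
\end{equation*}
By unfolding, $\int_0^1\phi_1(g)e(dx)dx$ vanishes for $d\leq0$, and for $d\geq1$ it equals
\begin{equation*}
\sqrt y\,w_0(dy)\sum_{c\geq1}\frac1{2\sqrt c}W\Bigl(\frac{Xc}{2\pi\sqrt d}\Bigr)\sum_{\substack{a\Mod{4c}\\(a,c)=1}}\mathfrak c\Bigl(\frac a{4c}\Bigr)e\Bigl(\frac{ad}{4c}\Bigr).
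\end{equation*}
The inner sum is
\begin{equation*}
\frac1{2c}\sum_{n\Mod{2c}}\sum_{h|c}\mu(h)\sum_{a\Mod{4c/h}}e\Bigl(\frac{a(n^2+d)}{4c/h}\Bigr)=2\nu_c(-d).
\end{equation*}
This proves \eqref{eq:phi1four}.

Since $\mathfrak c(a/4c)\ll c^{-1/2}$, the function $\widetilde\Theta_{\alpha(v)}(g)$ is locally a bounded multiple of $(iv_1'+v_2')^{-1/2}$, where $v'=vg$. Therefore
\begin{equation*}
\mathcal D\phi_1(g)\ll X\sum_{v\in\mathcal V}(1+X|vg|)^{-3}.
\end{equation*}
The sum is $O(1)$ by the count of primitive vectors, and its mean value is $O(X^{-2})$ by unfolding. This gives \eqref{eq:phi1norm}.

Finally, let $\phi$ be cuspidal or residual. By unfolding, $\langle\phi_1,\phi\rangle$ is a combination of integrals over $\R^2$ of $\psi(Xv')$ against $\widetilde\Theta_\alpha\overline{\phi_\alpha}$, where $\phi_\alpha$ is the constant term of $\phi$ at $\alpha$. This product is either zero or homogeneous of degree $-1$ in $v'$. In polar coordinates the radial integral is $\int_0^\infty\psi(\lambda v')d\lambda$, which vanishes by \eqref{eq:moment}.
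\end{proof}

\section{Approximate formula}

For $X\geq1$ let
\begin{equation}\label{eq:Sf}
S_f(X):=\sum_{n\geq1}\frac{\lambda_f(n^2)}{\sqrt n}W\Bigl(\frac{nX}u\Bigr)=\frac1{2\pi i}\int_{(0)}\xi_f(s)G(s)X^{-s}ds,
\end{equation}
where $\xi_f(s):=\kappa(s)u^sL(\sym^2f,1/2+s)/\zeta(1+2s)$. Note that for $\Re s>0$
\begin{equation}\label{eq:sumG}
\sum_{j\geq0}(j+1)2^{-js}G(s)=\frac{2(1-4s^2)e^{s^2}}s .
\end{equation}

\begin{lem}\label{lem:afe}
One has
\begin{equation*}
L(\sym^2f,1/2)=\sum_{1\leq2^j\leq K^2}(j+1)S_f(2^j)+O(K^{-3/2+\epsilon}).
\end{equation*}
\end{lem}
\begin{proof}
The functional equation reads $\xi_f(-s)=\varrho(s)\xi_f(s)$. By Stirling's formula, for $|\Re s|\leq\epsilon$,
\begin{equation}\label{eq:varrho}
\varrho(s)=u^{-2s}\frac{\Gamma(u+1/2+s)}{\Gamma(u+1/2-s)}=1+O\bigl((1+|s|)^5u^{-2}\bigr).
\end{equation}
By Cauchy's theorem
\begin{equation*}
L(\sym^2f,1/2)=\frac1{2\pi i}\int_{(\epsilon)}\xi_f(s)(1+\varrho(s))(1-4s^2)e^{s^2}\frac{ds}s .
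\end{equation*}
We replace $\varrho$ by $1$ using the convexity bound, and insert \eqref{eq:sumG}. The terms with $2^j>K^2$ are negligible.
\end{proof}

At $z=1/2$ the following estimates are consequences of the Liouville--Green approximations in \cite{BF}. We need them on the whole critical line.

\begin{lem}\label{lem:I}
Let $\Re z=1/2$. If $0<\theta<\pi$ and $u\sin\theta\geq1$, then
\begin{equation*}
I(z,\cos\theta)=-u^{-z}(\sin\theta)^{z-1}\sin(u\theta)+O\bigl((1+|z|)^{O(1)}(u\sin\theta)^{-3/2}\bigr).
\end{equation*}
If $\xi>0$, then $I(z,\pm\cosh\xi)\ll e^{\pi|z|}\xi^{-1}e^{-u\xi/2}$.
\end{lem}
\begin{proof}
Write $[x]:=\sgn(x)|x|^{z-1}$. We have
\begin{gather*}
J_u(y)=\frac{(-1)^{k-1}}\pi\int_0^\pi\sin(y\cos\alpha)\cos(u\alpha)\,d\alpha,\\
\int_0^\infty\sin(xy)y^{-z}dy=\Gamma(1-z)\cos(\pi z/2)[x].
\end{gather*}
Interchanging the integrals by Abel summation and using $\alpha\mapsto\pi-\alpha$, we get
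\begin{equation}\label{eq:Icircle}
I(z,x)=\frac{\Gamma(1-z)\cos(\pi z/2)}{2\pi}\int_{-\pi}^{\pi}e^{iu\alpha}[x-\cos\alpha]\,d\alpha .
\end{equation}
The factor in front is $O(1)$. For $x=\cosh\xi$ we move the contour to $\Im\alpha=\xi/2$, where $\Re(x-\cos\alpha)\gg\xi^2$. This proves the second claim.

For the first claim we may assume $\theta\leq\pi/2$, since $u$ is odd. Separate the ranges $|\alpha\mp\theta|\leq\theta/2$ by smooth cutoffs. The remaining amplitude has second derivative $\ll(1+|z|)^2(\theta+|\alpha|)^{-3}$, so it contributes $\ll(1+|z|)^2(u\theta)^{-2}$.

At $\alpha=\theta+\theta\eta$ the localized amplitude is $(\theta\sin\theta)^{z-1}[\eta]b(\eta)$. Here $b$ is supported in $[-1/2,1/2]$, $b(0)=1$ and $b^{(j)}\ll(1+|z|)^j$. For $\lambda\geq1$ one has the standard expansion
\begin{equation*}
\int_\R e^{\pm i\lambda\eta}[\eta]b(\eta)\,d\eta=\pm2i\,\Gamma(z)\sin(\pi z/2)\lambda^{-z}+O\bigl((1+|z|)^{O(1)}\lambda^{-3/2}\bigr).
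\end{equation*}
We take $\lambda=u\theta$, add the symmetric contribution of $\alpha=-\theta$, and apply the reflection formula.
\end{proof}

For positive integers $a,b$ put $\theta_{a,b}:=2\arctan\sqrt{a/b}$.

\begin{lem}\label{lem:first}
For $l\leq K^{3/2}$ and $X\geq1$ one has
\begin{multline*}
\sum_{f\in H_{2k}}^h\lambda_f(l^2)S_f(X)=\frac1{2\pi i\sqrt l}\int_{(0)}\sum_\pm\kappa(\pm s)\Bigl(\frac ul\Bigr)^{\pm s}G(s)X^{-s}ds\\
-\sqrt{\frac{2\pi}u}\sum_{a+b=4l}\frac{\beta_X(ab)}{(ab)^{1/4}}\sin(u\theta_{a,b})+O\Biggl(\frac1{K^2\sqrt l}+\frac l{K^{3/2}}\sum_{a+b=4l}\frac{\beta^*(ab)}{(ab)^{3/4}}\Biggr).
\end{multline*}
\end{lem}
\begin{proof}
Insert Lemma \ref{lem:exact} with $z=1/2+s$ into \eqref{eq:Sf}. By \eqref{eq:varrho} its first two terms give the integral and the first error term.

If $|n|>2l$, then $|n|/2l=\cosh\xi$ with $\xi\gg l^{-1/2}$. These terms are negligible by Lemma \ref{lem:I}. If $|n|<2l$, put $a=2l-n$ and $b=2l+n$. Then $n^2-4l^2=-ab$, $n=2l\cos\theta_{a,b}$ and $2l\sin\theta_{a,b}=\sqrt{ab}\geq\sqrt{2l}$. It remains to apply Lemma \ref{lem:I} and \eqref{eq:beta}.
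\end{proof}

Let $\Lambda_r$ be the set of pairs of positive integers with $a+b\equiv0\Mod{4r}$. Writing $n=(a+b)/4r$, define
\begin{equation}\label{eq:Ek}
E_k(r,X',X):=\sqrt{\frac{2\pi}u}\sum_{(a,b)\in\Lambda_r}\frac{W(nX'/u)}{\sqrt n}\frac{\beta_X(ab)}{(ab)^{1/4}}\sin(u\theta_{a,b}).
\end{equation}

\begin{thm}\label{thm:approx}
Let $r\leq K^{1/10}$. Up to an error $\lle r^{3/2}K^{-1/2}$, the difference $\mathcal M(r,k)-M_2(r,k)$ equals
\begin{equation*}
\sum_{1\leq2^i,2^j\leq K^2}(i+1)(j+1)\sum_{h|r^2}\frac1{\sqrt{h_1h_2}}E_k\Bigl(\frac r{h_2},\,h_1h_22^{\max(i,j)},\,2^{\min(i,j)}\Bigr),
\end{equation*}
where $h=h_1h_2^2$ with $h_1$ squarefree.
\end{thm}
\begin{proof}
We square the formula of Lemma \ref{lem:afe}. By the convexity bound this produces an error $\lle K^{-1}$. It remains to evaluate the average of $\lambda_f(r^2)S_f(X_1)S_f(X_2)$ for $X_1\geq X_2$. We expand the shorter sum. By the Hecke relations
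\begin{equation*}
\lambda_f(r^2)S_f(X_1)=\sum_{h|r^2}\sum_{n\geq1}\frac{W(nh_1h_2X_1/u)}{\sqrt{nh_1h_2}}\lambda_f(l^2),\qquad l=\frac{nr}{h_2}.
\end{equation*}
We may restrict to $n\leq K^{1+\epsilon}$ and apply Lemma \ref{lem:first} with $X=X_2$. Its second term gives the sums $E_k$. By Lemma \ref{lem:betamean} its error terms contribute
\begin{equation*}
\lle K^{-2}+rK^{-1}\sum_{a,b\leq4rK^{1+\epsilon}}\frac{\beta^*(ab)}{(ab)^{3/4}}\lle r^{3/2}K^{-1/2}.
\end{equation*}

To evaluate the first term we use
\begin{equation}\label{eq:diag}
\sum_{m\geq1}\sum_{h|(m^2,r^2)}m^{-\frac12-s_1}\Bigl(\frac{mr}h\Bigr)^{-\frac12-s_2}=\frac{\zeta(1+s_1+s_2)A_r(s_1,s_2)}{\sqrt r}.
\end{equation}
Indeed, if $p^\nu\|r$, the exponents $i,j$ of $p$ in $m$ and $mr/h$ run once over the pairs with $|i-j|\leq\nu\leq i+j$. These arise from the pairs in $A_r$ by adding multiples of $(1,1)$. Hence the first term gives
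\begin{equation*}
\frac1{(2\pi i)^2}\int_{(1)}\int_{(0)}\sum_\pm F_r(s_1,\pm s_2)\frac{G(s_1)G(s_2)}{X_1^{s_1}X_2^{s_2}}\,ds_2\,ds_1 .
\end{equation*}
The same integral with $F_r(-s_1,\pm s_2)$ is $O((r/K)^C)$, as one sees by moving to $\Re s_1=C$. So we may replace the sum over signs by $\mathcal F_r(s_1,s_2)$, and then move both lines to real part $1$. The result is symmetric in $X_1$ and $X_2$.

We now sum over $X_1=2^i$ and $X_2=2^j$. Moving a contour to the right shows that the terms with $\max(X_1,X_2)>K^2$ can be added with a negligible error. Since $\mathcal F_r$ is entire and even in each variable, \eqref{eq:sumG} and Cauchy's theorem show that the complete sum is $\mathcal F_r(0,0)$.
\end{proof}

\section{Amplification of the continuous spectrum}

In this section $U$ is large, and the symbol $\lle$ and the word negligible refer to $U$ instead of $K$. Let $w$ be a smooth function supported in $[1/2,2]$ with $w^{(j)}\ll_jU^{j\epsilon}$. Our object is the Dirichlet polynomial
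\begin{equation*}
Z(t):=\sum_{d\geq1}\beta_X(d)w(d/D)\sigma_t(d),\qquad\sigma_t(d):=\sum_{\substack{(a,b)\in\Lambda_r\\ ab=d}}(a/b)^{it}\in\R .
\end{equation*}
We begin with the large sieve bound.

\begin{lem}\label{lem:sieve}
One has $\int_{\mathcal I}|Z(t)|^2dt\ll D^{1+\epsilon}(U+D/r)$.
\end{lem}
\begin{proof}
Write $(a,b)=h(a_0,b_0)$ with $(a_0,b_0)$ primitive in the lattice $a+b\equiv0\Mod{4r}$. Then $a_0b_0\leq2D/h^2$. The determinant of two distinct primitive pairs is a non-zero multiple of $4r$, so the numbers $\log(a_0/b_0)$ are spaced by $\gg\min(1,r/D)$. By the mean value theorem for Dirichlet polynomials and Lemma \ref{lem:betamean}, the terms with a given $h$ have mean square $\ll(U+D/r)D^{1+\epsilon}h^{-2}$. We sum over $h\leq\sqrt{2D}$ by Minkowski's inequality.
\end{proof}

Put
\begin{equation*}
\delta:=25/96,\qquad N:=U^\delta,\qquad Y:=r^2U^2/D,\qquad Q:=16r^2 .
\end{equation*}
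For the rest of the section we assume that
\begin{equation}\label{eq:assume}
r\leq U^{1/8},\qquad U^{-\epsilon}\leq Y\leq N,\qquad 1\leq X^2\leq N^{3/2}.
\end{equation}
Fix $c\in L^2(\mathcal I)$ with $\|c\|_2=1$. By duality it is enough to bound $\int_{\mathcal I}Z\bar c$.

\subsection{The amplifier}
Fix a smooth function $w_1\geq0$, supported in $[1,2]$, with integral $1$. Define
\begin{equation*}
\mathcal A:=\sum_{(n,Q)=1}w_1(n/N)T(n^2),\qquad\mathcal A(\chi,t):=\sum_{(n,Q)=1}w_1(n/N)\tau_{\chi,t}(n^2).
\end{equation*}

\begin{lem}\label{lem:large}
For all $t\in\mathcal I$ and all primitive $\chi$ with $q_\chi|4r$ one has $|\mathcal A(\chi,t)|\gg NU^{-\epsilon}$.
\end{lem}
\begin{proof}
With the Euler factors at $p|Q$ omitted everywhere,
\begin{equation*}
\sum_{(n,Q)=1}\frac{\tau_{\chi,t}(n^2)}{n^s}=\frac{\zeta(s)L(s-2it,\chi^2)L(s+2it,\bar\chi^2)}{\zeta(2s)}.
\end{equation*}
Apply Mellin inversion, truncate at $|\Im s|\leq U/20$, and move to $\Re s=1-\eta$ with $\eta=10^{-6}$. The pole at $s=1$ contributes $\gg NU^{-\epsilon}$, by the classical lower bound for $|L(1+2it,\bar\chi^2)|$. By Lemma \ref{lem:ford} the remaining integral is
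\begin{equation*}
\lle N^{1-\eta}r^{2\eta}U^{9\eta^{3/2}}\leq NU^{-\eta(1/96-0.009)}.
\end{equation*}
This is smaller by a fixed power of $U$.
\end{proof}

\begin{lem}\label{lem:E}
There are smooth functions $\mathcal E,\mathcal E'$ on $\Gamma_0(Q)\backslash\SL_2(\R)$ such that, apart from the constant term,
\begin{equation}\label{eq:Efour}
\mathcal E(\nn(x)\ba(y))=\sqrt y\sum_{d\geq1}\overline{w(dy)}\,e(-dx)\int_{\mathcal I}c(t)\sigma_t(d)\,dt,
\end{equation}
and
\begin{equation*}
\mathcal E=\mathcal A\mathcal E',\qquad\|\mathcal E'\|_2\lle N^{-1}r^{-1/2}.
\end{equation*}
Moreover, $\|\mathcal D\mathcal E\|_2\ll U^{2j+1}$ for $\mathcal D$ of order $j$.
\end{lem}
\begin{proof}
For $(a,b)\in\Lambda_r$ let $\ell=(a,4r)=(b,4r)$ and $q=4r/\ell$. Then $a/\ell$ and $-b/\ell$ are congruent modulo $q$ and coprime to $q$. We detect the congruence by characters. Passing to primitive characters by M\"obius inversion, we obtain
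\begin{multline*}
\sigma_t(d)=\sum_{\ell q=4r}\ \sum_{h_1,h_2|q}\frac{\mu(h_1)\mu(h_2)}{\varphi(q)}\Bigl(\frac{h_1}{h_2}\Bigr)^{it}\\
\times\sum_{q_\chi|q}\chi(-h_1)\bar\chi(h_2)\,\tau_{\chi,t}\Bigl(\frac d{\ell^2h_1h_2}\Bigr),
\end{multline*}
where $\tau_{\chi,t}$ vanishes at non-integers. In a non-zero term $h_1$ and $h_2$ divide $q/q_\chi$, so $B=\ell^2h_1h_2$ satisfies $q_\chi^2B|Q$.

For each of the $\lle1$ triples $(\ell,h_1,h_2)$ we apply Lemma \ref{lem:packet}. Here $|c_\chi|\leq|c|/(\ell\varphi(q))$ and there are $\varphi(q)$ characters. Thus
\begin{equation*}
\sum_\chi\|c_\chi\|_2^2\leq\frac1{\ell^2\varphi(q)}\lle\frac1r .
\end{equation*}
Let $\mathcal E$ be the sum of the resulting functions. To construct $\mathcal E'$, replace $c_\chi(t)$ by $c_\chi(t)/\mathcal A(\chi,t)$ and use Lemma \ref{lem:large}.
\end{proof}

\subsection{A period integral}
Let $\Delta=U^{2\epsilon}$. Choose a real function $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$ and $\int\eta(x)x^jdx=0$ for $1\leq j\leq j_0$, where $j_0$ is large in terms of $\epsilon$. Let $y_0=U^2/D=Y/r^2$. For $z$ in the centre of $\Mp$ put
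\begin{equation*}
\psi_2(z\,\nn(x)\ba(y)\bar\nn(v)):=\omega(z)\frac y{y_0}\Delta^2\,\eta\Bigl(\Delta\log\frac y{y_0}\Bigr)\eta(\Delta v),
\end{equation*}
and let $\psi_2=0$ outside this open cell. With $\phi_1$ from Lemma \ref{lem:phi1} and $\Gamma=\Gamma_0(Q)\cap\Gamma_1(4)$, define
\begin{equation*}
\phi_2(g):=Y^{1/2}\sum_{\gamma\in\nn(\Z)\backslash\Gamma}\psi_2(\gamma g),\qquad\Phi(g):=\phi_1(g)\overline{\phi_2(g\,\ba(U^2))}.
\end{equation*}
The function $\phi_2\in\mathcal G(Q)$ is an incomplete Eisenstein series, so it is orthogonal to the cusp forms.

If $\psi_2(\gamma g)\neq0$, the bottom row of $\gamma g$ has length $\ll rY^{-1/2}$. It is a primitive vector of the lattice $(Q\Z\times\Z)g$, which has covolume $16r^2$. So there are $\lle1$ such $\gamma$. In our coordinates the Haar measure is $y^{-2}dx\,dy\,dv$, and the volume $V$ of the quotient satisfies $r^2\ll V\lle r^2$. It follows that
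\begin{equation}\label{eq:phi2norm}
\|\mathcal D\phi_2\|_\infty\lle Y^{1/2},\qquad\|\mathcal D\phi_2\|_1\lle\frac{Y^{1/2}}{y_0V}\ll Y^{-1/2}.
\end{equation}

\begin{lem}\label{lem:period}
One has $\int_{\mathcal I}Z(t)\overline{c(t)}\,dt\lle DY^{1/2}|\langle\Phi,\mathcal E\rangle|+1$.
\end{lem}
\begin{proof}
Let $J(g):=\int_0^1\phi_1(\nn(x)g)\overline{\mathcal E(\nn(x)g)}\,dx$. Since $\bar\nn(v)\ba(U^2)=\ba(U^2)\bar\nn(U^2v)$, unfolding $\phi_2$ gives
\begin{equation*}
\langle\Phi,\mathcal E\rangle=\frac{r^2}{VY^{1/2}}\iint J(\ba(y)\bar\nn(v))\,\Delta\eta(\Delta\log Dy)\,\Delta U^2\eta(\Delta U^2v)\,dv\,\frac{dy}y .
\end{equation*}
At the points involved the injectivity radius is $U^{-O(1)}$. By Sobolev's inequality, Lemma \ref{lem:E} and \eqref{eq:phi1norm},
\begin{equation*}
\partial_v^jJ(\ba(y)\bar\nn(v))\ll_jU^{2j+O(1)},
\end{equation*}
where $O(1)$ does not depend on $j$. As $|v|\leq U^{-2-2\epsilon}$, Taylor's formula and the choice of $\eta$ show that the $v$-integral replaces $J(\ba(y)\bar\nn(v))$ by $J(\ba(y))$, with a negligible error.

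The expansion \eqref{eq:phi1four} has no constant term. Together with \eqref{eq:Efour} it gives
\begin{equation*}
J(\ba(y))=y\sum_{d\geq1}\beta_X(d)w(dy)\int_{\mathcal I}\overline{c(t)}\sigma_t(d)\,dt .
\end{equation*}
The $j$-th derivative of this function in $\log y$ is $\ll U^{j\epsilon+O(1)}$. By the same argument the double integral equals $J(\ba(1/D))=D^{-1}\int_{\mathcal I}Z\bar c$, with a negligible error.
\end{proof}

\subsection{The amplified norm}

\begin{lem}\label{lem:corr}
For $m\leq4N^2$ coprime to $Q$ one has
\begin{equation*}
\langle\Phi^{[m]},\Phi\rangle\lle m^{-3/2}+U^{-25/32}\bigl(1+N^{3/2}m^{-25/32}\bigr).
\end{equation*}
\end{lem}
\begin{proof}
The functions $\Psi_i:=\phi_i^{[m]}\overline{\phi_i}$ are defined on $\Gamma_0(Qm^2)\backslash\SL_2(\R)$. Left and right translations commute, so
\begin{equation*}
\langle\Phi^{[m]},\Phi\rangle=\langle\Psi_1,\Psi_2(\cdot\,\ba(U^2))\rangle .
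\end{equation*}
By \eqref{eq:phi1norm}, \eqref{eq:phi2norm} and \eqref{eq:assume},
\begin{equation*}
\|\mathcal D\phi_i\|_2\lle1,\qquad\|\mathcal D\phi_i\|_4^4\lle X^2+Y\ll N^{3/2}.
\end{equation*}
Lemma \ref{lem:meta} gives $\langle\Psi_1,1\rangle\lle m^{-1}$ and $\langle\Psi_2,1\rangle\lle m^{-1/2}$.

By the Leibniz rule, $\mathcal S(\Psi_i)^2$ is bounded by a finite sum of terms $\langle(|\mathcal D\phi_i|^2)^{[m]},|\mathcal D'\phi_i|^2\rangle$. By \eqref{eq:mixfin} each of them is $\lle1+N^{3/2}m^{-25/32}$. We conclude by \eqref{eq:mixinf} with $R=U^2$.
\end{proof}

\begin{lem}\label{lem:norm}
One has $\|\mathcal A\Phi\|_2^2\lle N$.
\end{lem}
\begin{proof}
For $m\leq4N^2$ coprime to $Q$, formula \eqref{eq:cosets} and Lemma \ref{lem:corr} give
\begin{equation*}
\langle T(m^2)\Phi,\Phi\rangle\lle m^{-1/2}+U^{-25/32}(m+N^{3/2}m^{7/32})\ll m^{-1/2}+N^{-1},
\end{equation*}
because $U^{25/32}=N^3$. Furthermore,
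\begin{equation*}
T(n_1^2)T(n_2^2)=\sum_{h|(n_1,n_2)^2}T\bigl((n_1n_2/h)^2\bigr).
\end{equation*}
Consequently,
\begin{equation*}
\|\mathcal A\Phi\|_2^2=\langle\mathcal A^2\Phi,\Phi\rangle\lle\sum_{N\leq n_1,n_2\leq2N}\frac{(n_1,n_2)}N\lle N.\qedhere
\end{equation*}
\end{proof}

We can now state the main estimate of the paper.

\begin{thm}\label{thm:meanvalue}
Under the assumptions \eqref{eq:assume} one has
\begin{equation*}
\int_{\mathcal I}|Z(t)|^2dt\lle rDU^{2-\delta}.
\end{equation*}
\end{thm}
\begin{proof}
By Lemmas \ref{lem:E} and \ref{lem:norm},
\begin{equation*}
|\langle\Phi,\mathcal E\rangle|=|\langle\mathcal A\Phi,\mathcal E'\rangle|\lle(Nr)^{-1/2}.
\end{equation*}
Hence Lemma \ref{lem:period} gives $|\int_{\mathcal I}Z\bar c|^2\lle D^2Y/(Nr)=rDU^2/N$ for every $c$ of norm one.
\end{proof}

\section{Asymptotic formula}

In Theorem \ref{thm:approx} there are $\lle1$ sums $E_k(r',X',X)$, all with $r'|r$ and $X'\geq X$. The error term contributes $\lle r^3$ to \eqref{eq:main}. Thus Theorem \ref{thm:main} follows from the next lemma.

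\begin{lem}
For $r\leq K^{1/10}$ and $1\leq X\leq X'$ one has
\begin{equation*}
\sum_{K\leq k\leq2K}|E_k(r,X',X)|^2\lle r^2K^{1-\delta}.
\end{equation*}
\end{lem}
\begin{proof}
Let $v=\log(a/b)$. Then $\theta_{a,b}=\theta(v):=2\arctan e^{v/2}$, and
\begin{equation*}
\theta'(v)=\frac1{2\cosh(v/2)},\qquad n=\frac{\sqrt{ab}\,\cosh(v/2)}{2r}.
\end{equation*}
By a smooth partition of unity we split \eqref{eq:Ek} into blocks with $2/3\leq ab/D\leq3/2$ and $|v-v_0|\leq1$. For a given block put
\begin{equation*}
U:=K/\cosh(v_0/2)\leq K,\qquad Y:=r^2U^2/D .
\end{equation*}
Then $n\asymp KY^{-1/2}$. By the decay of $W$ we may assume that
\begin{equation}\label{eq:XY}
1\leq X^2\leq X'^2\leq K^\epsilon Y .
\end{equation}
This leaves $O(\log^2K)$ non-empty blocks. In each of them $\cosh(v/2)\leq\sqrt{a+b}\lle\sqrt{rK}$, so $U\geq K^{2/5}$.

A block is a sum of two expressions
\begin{equation*}
\frac1K\sqrt{\frac{rU}D}\sum_{(a,b)\in\Lambda_r}\beta_X(ab)V_k(ab/D,v-v_0)e^{\pm iu\theta(v)},
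\end{equation*}
where the $V_k$ have uniformly bounded derivatives. We insert a cutoff supported in $[1/2,2]$ and equal to $1$ on $[2/3,3/2]$, and apply Mellin inversion in the first variable. This replaces $V_k(x,v)$ by $w(x)V_k(v)$. Here $w(x)$ is the cutoff times $x^{i\tau}$ with $|\tau|\leq U^\epsilon$, and $V_k(v)$ is supported in $[-1,1]$ and has bounded derivatives.

Given complex numbers $z_k$ with $\sum|z_k|^2=1$, let
\begin{equation*}
\Omega(v):=\sum_kz_kV_k(v-v_0)e^{\pm iu\theta(v)}=\int_\R\widehat\Omega(t)e^{itv}dt .
\end{equation*}
On the support, $U/2\leq u\theta'\leq4U$ and $\theta^{(j)}\ll U/K$ for $j\geq1$. Integration by parts shows that the contribution of $t\notin\mathcal I$ is negligible, and that
\begin{equation*}
\|\Omega\|_2^2\ll\sum_{k,k'}|z_kz_{k'}|\Bigl(1+|k-k'|\frac UK\Bigr)^{-2}\ll\frac KU .
\end{equation*}
Moreover,
\begin{equation*}
\sum_{(a,b)\in\Lambda_r}\beta_X(ab)w(ab/D)\Omega(v)=\int_\R Z(t)\widehat\Omega(t)\,dt .
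\end{equation*}
By the Cauchy--Schwarz inequality and duality, it therefore suffices to show that
\begin{equation}\label{eq:goal}
\frac r{DK}\int_{\mathcal I}|Z(t)|^2dt\lle r^2K^{1-\delta}.
\end{equation}

By Lemma \ref{lem:sieve} the left-hand side is $\lle r+r^2U^2/(KY)$. In view of \eqref{eq:XY}, this proves \eqref{eq:goal} if $U\leq K^{1-\delta/2}$ or $Y\geq U^\delta$.

Otherwise $U>K^{167/192}$, so that $r\leq U^{1/8}$, and \eqref{eq:XY} gives $Y\geq U^{-2\epsilon}$ and $X^2\leq U^{3\delta/2}$. Thus \eqref{eq:assume} holds with $2\epsilon$ in place of $\epsilon$. By Theorem \ref{thm:meanvalue} the left-hand side of \eqref{eq:goal} is $\lle r^2U^{2-\delta}/K\leq r^2K^{1-\delta}$.
\end{proof}

\section{Non-vanishing}

Corollary \ref{cor:nonvan} follows from Theorem \ref{thm:main} by mollification. The main terms are the usual ones for a symplectic family, see \cite{K} and \cite[Section~5]{CS}.

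Let $x=K^a$ and $b=1/a$. Let $P$ be a real polynomial with $P(0)=P'(0)=0$. Define $\mu_f(n)$ by
\begin{equation*}
\sum_{n\geq1}\frac{\mu_f(n)}{n^s}=\frac1{L(\sym^2f,s)}=\prod_p\Bigl(1-\frac{\lambda_f(p^2)}{p^s}+\frac{\lambda_f(p^2)}{p^{2s}}-\frac1{p^{3s}}\Bigr),
\end{equation*}
and put
\begin{equation*}
R_f:=\sum_{n\leq x}\frac{\mu_f(n)}{\sqrt n}P\Bigl(\frac{\log(x/n)}{\log x}\Bigr)=\sum_{m\leq x}\frac{x_m\lambda_f(m^2)}{\sqrt m}.
\end{equation*}
The coefficients $x_m\ll m^\epsilon$ do not depend on $f$ or $k$.

\begin{lem}\label{lem:moll}
For all $k\in[K,2K]$ with $\lle K^{71/96+6a}$ exceptions,
\begin{align*}
\sum_{f\in H_{2k}}^hR_fL(\sym^2f,1/2)&=P(1)+bP'(1)+o(1),\\
\sum_{f\in H_{2k}}^hR_f^2L(\sym^2f,1/2)^2&=(P(1)+bP'(1))^2+\frac{b^3}3\int_0^1P''(y)^2dy+o(1).
\end{align*}
\end{lem}
\begin{proof}
The second sum equals
\begin{equation*}
\sum_{m_1,m_2\leq x}\frac{x_{m_1}x_{m_2}}{\sqrt{m_1m_2}}\sum_{h|(m_1,m_2)^2}M_2\Bigl(\frac{m_1m_2}h,k\Bigr).
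\end{equation*}
Here $m_1m_2\leq K^{1/10}$. Replace $M_2$ by $\mathcal M$. By Theorem \ref{thm:main} and Minkowski's inequality, the squares of the errors sum to $\lle x^6K^{71/96}$. So the error is $O(K^{-\epsilon})$ outside an exceptional set of the stated size.

Let $\mathbb E$ denote the formal Sato--Tate mean, $\mathbb E\lambda_f(n)=\delta_{n,1}$, and abbreviate $L(s)=L(\sym^2f,1/2+s)$. By \eqref{eq:diag}, the main term is the value at $s_1=s_2=0$ of the sum over the four sign changes of
\begin{equation}\label{eq:mollmain}
\frac{\kappa(s_1)\kappa(s_2)u^{s_1+s_2}}{\zeta(1+2s_1)\zeta(1+2s_2)}\,\mathbb E\bigl[R_f^2L(s_1)L(s_2)\bigr].
\end{equation}
A comparison of Euler factors gives
\begin{equation*}
\mathbb E\frac{L(s_1)L(s_2)}{L(z_1)L(z_2)}=\frac{\zeta(1+2s_1)\zeta(1+2s_2)\zeta(1+s_1+s_2)\zeta(1+z_1+z_2)}{\prod_{i,j}\zeta(1+s_i+z_j)}\,B(s,z).
\end{equation*}
The Euler product $B$ converges absolutely when all real parts exceed $-1/10$, and $B(s,s)=1$.

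We write the weights in $R_f$ by Perron's formula, expand $\zeta(1+z_1+z_2)$, and move $z_1,z_2$ into the classical zero-free region, as in \cite{Y}. Let $s_j=\sigma_j/\log x$ with $|\sigma_1|=1$ and $|\sigma_2|=2$. The residues at $z_1=z_2=0$ show that \eqref{eq:mollmain} equals
\begin{equation*}
\frac{e^{b(\sigma_1+\sigma_2)}}{4\sigma_1\sigma_2(\sigma_1+\sigma_2)}\int_0^1\bigl(P''+(\sigma_1+\sigma_2)P'+\sigma_1\sigma_2P\bigr)^2dy+o(1).
\end{equation*}
The integral is
\begin{multline*}
\int_0^1P''^2+(\sigma_1+\sigma_2)P'(1)^2+(\sigma_1^2+\sigma_2^2)\int_0^1P'^2+2\sigma_1\sigma_2P(1)P'(1)\\
+\sigma_1\sigma_2(\sigma_1+\sigma_2)P(1)^2+\sigma_1^2\sigma_2^2\int_0^1P^2 .
\end{multline*}
The sum over signs is holomorphic, so by Cauchy's formula the approximation persists at $\sigma_1=\sigma_2=0$. Collecting the terms of degree zero gives the second formula.

For the first formula we use \cite[Section~2]{BF}. For every $k$ and $m\leq x$ it gives
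\begin{equation*}
M_1(m,k)=\frac1{\sqrt m}\lim_{s\to0}\sum_\pm\kappa(\pm s)\Bigl(\frac um\Bigr)^{\pm s}+O\bigl(m^{5/6+\epsilon}K^{-1/2}\bigr).
\end{equation*}
The errors contribute $o(1)$. Further, $\mathbb E[L(s)/L(z)]$ is $\zeta(1+2s)/\zeta(1+s+z)$ times an Euler product that equals $1$ at the origin. The same argument yields the main term
\begin{equation*}
\lim_{\sigma\to0}\sum_\pm\frac{e^{\pm b\sigma}(P'(1)\pm\sigma P(1))}{\pm2\sigma}=P(1)+bP'(1).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonvan}]
Choose $P''(y)=1+b-y$. Then
\begin{equation*}
P(1)+bP'(1)=\int_0^1P''(y)^2dy=\frac{(1+b)^3-b^3}3 .
\end{equation*}
For every non-exceptional $k$, Lemma \ref{lem:moll} and the Cauchy--Schwarz inequality bound the left-hand side of \eqref{eq:nonvan} from below by
\begin{equation*}
1-\frac{b^3}{(1+b)^3}+o(1)=1-\frac1{(1+a)^3}+o(1).
\end{equation*}
Summing the exceptional sets over dyadic intervals proves \eqref{eq:nonvan}. Note that $1-(576/601)^3>0.1196$.

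Finally, $\sum_f\omega_f^2\ll1/k$, because the harmonic mean of $L(\sym^2f,1)^{-1}$ is bounded \cite{LW}. By the Cauchy--Schwarz inequality, a subset of $H_{2k}$ of harmonic measure $\gg1$ has $\gg k$ elements.
\end{proof}

\end{document}
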